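\documentclass[twocolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Deconfinement Temperature and Tensor Glueball Masses\\ from Gauge/Gravity Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gauge/gravity duality describes glueballs as normal modes of a curved space and deconfinement as the appearance of a black hole. In a slice of AdS space both are governed by a cut off which is put in by hand. Here we relate them in Einstein gravity coupled to any number of scalar fields, with full back reaction, for a wide class of potentials. We prove that the deconfinement temperature satisfies $T_c\le m_1/2\pi$, where $m_1$ is the mass of the lightest tensor glueball, and that the constant $1/2\pi$ is optimal. The mass of the first excited tensor state gives a stronger bound, which also has no free parameter. The lattice temperatures of $SU(3)$ and $SU(\infty)$ Yang-Mills theory lie about two percent below this second bound.
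\end{abstract}

\maketitle

\section{Introduction}

According to the AdS/CFT correspondence \cite{Malda,GKP,Wi}, certain strongly coupled gauge theories with many colors can be studied by means of classical gravity. In the confining versions of the duality, glueballs are the normalizable fluctuations of the vacuum geometry. Deconfinement occurs when a black hole has a lower free energy than this geometry \cite{HP,Wi2}.

The simplest model of this kind is a slice of AdS space which ends at $z=z_{max}$ \cite{PS}. Boschi-Filho, Braga and collaborators used it to estimate glueball masses \cite{BB,BBC} and found that the linear quark potential disappears at the temperature $1/\pi z_{max}$ \cite{BBF}. These results are collected in \cite{Review}. Herzog compared free energies in the same space and obtained $T_c=2^{1/4}/\pi z_{max}$, together with an analogous result for the soft wall \cite{Herzog}. Afonin and Katanaeva used such relations to predict $T_c$ from glueball masses \cite{AK}. In all these works the infrared scale is not produced by the field equations, and the ratio of $T_c$ to a glueball mass depends on the model.

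The cut off becomes dynamical when gravity is coupled to a scalar field \cite{GKN,GN}. For one scalar with a monotonic potential and prescribed asymptotics, G\"ursoy, Kiritsis, Mazzanti and Nitti showed that there is a transition exactly when the vacuum confines \cite{GKMN}. Its temperature is usually found numerically for each potential. Analytic results exist for special backgrounds \cite{Gursoy,BFMQ,IW} and in an expansion in the inverse number of dimensions \cite{AKL}. In the linear dilaton background, in particular, the known critical temperature \cite{Gursoy,BFMQ} is the gap of the tensor continuum divided by $2\pi$. We are not aware of an earlier relation between $T_c$ and the spectrum that holds for a general potential.

In this article we prove such relations for the theories specified in Section II. Let $m_1$ and $m_2$ be the masses of the two lightest tensor glueballs. The first result is
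\begin{equation}
\label{main1}
T_c\,\le\,\frac{m_1}{2\pi}\,,
\end{equation}
where the constant cannot be lowered. The second is the stronger bound
\begin{equation}
\label{main2}
T_c\,\le\,\frac{b_2}{2\pi}\,,
\end{equation}
where $b_2$ is the only solution in $0\le b<m_1$ of
\begin{equation}
\label{root}
\frac{\pi-\arccos (b/m_1)}{\sqrt{m_1^2-b^2}}
=\frac{2\pi-\arccos (b/m_2)}{\sqrt{m_2^2-b^2}}\,.
\end{equation}
Neither the potential nor the dimension appears in these formulas.

The masses and the temperature belong to different solutions of the field equations. We connect them through a temperature $T_*$ which is read from the vacuum metric. In Section III we construct a black brane of negative free energy at every $T>T_*$, and in Section IV we bound $T_*$ by the masses. Section V gives a lower bound on $T_c$ which shows that (\ref{main1}) is sharp. In Section VI we compare with the AdS slice and with the lattice.

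\section{Dynamical backgrounds}

We work with $d\ge3$ boundary spacetime dimensions and write $n=d-1$. The scalars $\phi=(\phi^1,\dots,\phi^k)$ take values in $\mathbb{R}^k$, and the action is
\begin{equation}
S=\frac{1}{16\pi G}\int d^{d+1}x\sqrt{-g}\,
\big[\,{\cal R}-n|\partial\phi|^2+nU(\phi)\,\big].
\end{equation}
We make three assumptions, in which $\nabla$ is the gradient in field space.

(a) $U$ is smooth and positive, and $|\nabla U|\le2\Lambda U$ for some constant $\Lambda$. The potential is thus negative and at most exponential. We may take $\Lambda\ge\sqrt d$.

(b) There is a superpotential $W>0$ of class $C^2$ with
\begin{equation}
\label{super}
U=W^2\,(d-|X|^2)\,,\qquad X=\nabla\ln W\,.
\end{equation}
This is the usual condition for positivity of the energy \cite{Boucher,Townsend}. The vacuum is the domain wall
\begin{equation}
\label{vac}
ds^2=\frac{dA^2}{W(\phi_0)^2}+e^{2A}(-dt^2+d\vec x^{\,2})\,,
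\end{equation}
with $\phi_0'=-X(\phi_0)$. A prime always means $d/dA$. Since $|X|<\sqrt d$, the flow exists for all real $A$.

(c) The vacuum is asymptotically AdS, that is, $W(\phi_0)\to1/R>0$ as $A\to\infty$. In balls of a fixed radius $r$ around the points $\phi_0(A)$, $A\ge A_1$, the matrix $H=\nabla\nabla\ln W$ is uniformly bounded and its eigenvalues are at most $\kappa<d/2$.

At an ultraviolet fixed point an eigenvalue $\lambda$ of $H$ corresponds to an operator of dimension $\Delta=d-\lambda$. So (c) describes a flow driven by sources in the standard quantization. It also allows the logarithmic running of improved holographic QCD \cite{GKN}, where $H\to0$. In that model the vacuum flow covers the whole real line and itself supplies the function $W$. We do not assume that $U$ is monotonic or has a particular infrared form.

Let us define
\begin{equation}
\label{Tstar}
p(A)=e^{A}\,W(\phi_0(A))\,,\qquad T_*=\frac{n}{4\pi}\,\inf_A\,p(A)\,.
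\end{equation}
The conformal coordinate is given by $dz=-dA/p$, with the boundary at $z=0$. Tensor glueballs are the transverse traceless fluctuations of (\ref{vac}). Their profiles satisfy \cite{GKN}
\begin{equation}
\label{modes}
\psi_{zz}-2D\,\psi_z+m^2\psi=0\,,\qquad D=\frac{np}{2}\,.
\end{equation}
The numbers $m_1^2\le m_2^2\le\dots$ are the min-max values of
\begin{equation}
\label{Ray}
\frac{\|\psi_z\|^2}{\|\psi\|^2}\,,\qquad \|\psi\|^2=\int e^{nA}\psi^2\,dz\,,
\end{equation}
over functions of compact support. These functions are dense among those with finite $\|\psi\|$ and $\|\psi_z\|$, because $\int e^{nA}dz$ diverges at the boundary and $\int e^{-nA}dz=\int dA/(e^{dA}W)$ diverges in the infrared. The latter follows from $(\ln e^{dA}W)'=d-|X|^2>0$. If there is a continuum, the $m_j$ stop at its threshold.

The deconfined phase is described by black branes
\begin{equation}
\label{bh}
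ds^2=-N^2dt^2+\frac{dA^2}{u}+e^{2A}d\vec x^{\,2}\,,\qquad A\ge A_h\,,
\end{equation}
where $N$, $u$ and $\phi$ depend on $A$, and $u(A_h)=0$. Put $v=\phi'$ and $N=RPe^{-nA}\sqrt u$. The independent field equations are
\begin{align}
P'&=(d+|v|^2)\,P\,,\label{E1}\\
(Pu)'&=PU\,,\label{E2}\\
(Puv)'&=-\tfrac12P\,\nabla U\,.\label{E3}
\end{align}
The remaining Einstein equation follows from the Bianchi identity. Eq.~(\ref{E2}) is the Hamiltonian constraint. It shows that $u>0$ outside the horizon, so that $A$ is a good coordinate there.

The black brane must have the same sources as the vacuum. In terms of
\begin{equation}
\chi=\phi-\phi_0\,,\qquad \xi=v+X(\phi)\,,
\end{equation}
we require
\begin{equation}
\label{bc}
\chi=O(e^{-dA/2})\,,\qquad\int^\infty e^{dA}|\xi|^2\,dA<\infty\,.
\end{equation}
This allows a change of expectation values, $\chi\sim e^{-\Delta A}$, and forbids a change of sources, $\chi\sim e^{-\lambda A}$. As $|X(\phi_0)|^2=-(\ln W(\phi_0))'$ is integrable at infinity, (c) and (\ref{bc}) imply that $|v|^2$ is integrable too. We can then solve (\ref{E1}) by
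\begin{equation}
\label{P}
P=\exp\Big(dA-\int_A^\infty|v|^2\Big)\,.
\end{equation}

From now on $W$ means $W(\phi(A))$. By (\ref{super}), (\ref{E1}) and (\ref{E2}), the function $Y=P(W^2-u)$ satisfies
\begin{equation}
\label{Y}
Y'=PW^2|\xi|^2\,.
\end{equation}
It is therefore positive and increases to the finite limit
\begin{equation}
\label{E}
{\cal E}=PW^2\big|_{A_h}+\int_{A_h}^\infty PW^2|\xi|^2\,dA\,.
\end{equation}
In particular $u\to1/R^2$ and $Ne^{-A}\to1$, so time is normalized as in the vacuum.

The energy density relative to the vacuum is the Brown-York energy \cite{BY} with the counterterm $W$,
\begin{equation}
\varepsilon=\frac{n}{8\pi G}\lim_{A\to\infty}Ne^{nA}(W-\sqrt u)=\frac{nR\,{\cal E}}{16\pi G}\,.
\end{equation}
The entropy density is $e^{nA_h}/4G$. Hence the free energy density $F$ is given by
\begin{equation}
\label{F}
16\pi G\,F=nR\,{\cal E}-4\pi T\,e^{nA_h}\,.
\end{equation}
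The confined phase is the vacuum with periodic Euclidean time, and has $F=0$. We define $T_c$ as the infimum of the temperatures at which there is a regular black brane with $F<0$.

\section{Black branes from the vacuum geometry}

Static black holes are extrema of the energy at fixed horizon area among solutions of the constraints \cite{WY,SW}. With enough symmetry, the constraint gives the energy as an explicit functional of the scalar profile \cite{HHM}. We will use the vacuum profile as a trial function for this functional. Since $T_c$ refers to actual solutions, we must also prove that the minimum is attained.

Fix $T>T_*$. By a configuration we mean a number $A_h$ together with a Lipschitz curve $\phi(A)$, defined for all real $A$, which obeys $|v|\le\Lambda$ and (\ref{bc}). We define $P$ by (\ref{P}) and solve (\ref{E2}) by
\begin{equation}
\label{u}
u(A)=\int_{A_h}^A da\;U(\phi(a))\,
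\exp\Big(-\int_a^A(d+|v|^2)\Big).
\end{equation}
Then (\ref{Y}) and (\ref{E}) hold, and (\ref{F}) defines $F$. We impose neither the scalar equation nor a relation between $T$ and the surface gravity.

The identity $|v|^2=v\cdot\xi-(\ln W)'$ puts (\ref{P}) in the form
\begin{equation}
\label{P2}
P=\frac{e^{dA}}{RW}\,\exp\Big(-\int_A^\infty v\cdot\xi\Big)\,.
\end{equation}
For $\phi=\phi_0$ we have $\xi=0$, so that $R{\cal E}=e^{nA_h}p(A_h)$ and
\begin{equation}
\label{trial}
16\pi G\,F=e^{nA_h}\big[\,np(A_h)-4\pi T\,\big]\,.
\end{equation}
As $T>T_*$, some $A_h$ gives a value $F=F_0<0$.

We first obtain estimates that are uniform over all configurations with $F\le F_0$. Let $B(A)=\int_A^\infty|\xi|$. The exponent in (\ref{P2}) is at most $\Lambda B$ in absolute value. Since $P\le e^{dA}$, it follows that $RW\ge e^{-\Lambda B}$, and then that $R^2PW^2\ge e^{dA-2\Lambda B}$. So
\begin{equation}
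\label{coer}
R^2{\cal E}\ge e^{dA_h-2\Lambda B(A_h)}
+\int_{A_h}^\infty e^{dA-2\Lambda B}|\xi|^2\,dA\,.
\end{equation}
For $A\ge A_h$ the Schwarz inequality now gives
\begin{equation}
\label{B}
1-e^{-\Lambda B(A)}=\Lambda\int_A^\infty e^{-\Lambda B}|\xi|
\le\Lambda R\sqrt{\frac{\cal E}{d}}\;e^{-dA/2}.
\end{equation}
The first term of (\ref{coer}) gives $e^{-\Lambda B(A_h)}\le R\sqrt{\cal E}\,e^{-dA_h/2}$. Adding this to (\ref{B}) at $A=A_h$ we find
\begin{equation}
R^2{\cal E}\,\ge\,\big(1+\Lambda/\sqrt d\,\big)^{-2}\,e^{dA_h}\,.
\end{equation}
Because $d>n$, the free energy (\ref{F}) is bounded below. Moreover, on the set $F\le F_0$ the number $A_h$ stays in a compact interval and ${\cal E}$ is bounded.

By (\ref{B}) there is then a common $A_2\ge A_1$, larger than all these $A_h$, such that $e^{-\Lambda B}\ge1/2$ for $A\ge A_2$. In this range (\ref{coer}) implies
\begin{equation}
\label{tail}
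\int_{A_2}^\infty e^{dA}|\xi|^2\,dA\le C\,,\qquad B(A)\le Ce^{-dA/2}\,,
\end{equation}
where $C$ stands for constants independent of the configuration.

Next, $\chi'=\xi-X(\phi)+X(\phi_0)$. Assumption (c) thus gives $|\chi|'\ge-\kappa|\chi|-|\xi|$ wherever $|\chi|\le r$. Integrating from infinity, where $e^{\kappa A}\chi\to0$, and using (\ref{tail}) with $\kappa<d/2$, we get
\begin{equation}
\label{chi}
|\chi(A)|\le\int_A^\infty e^{\kappa(a-A)}|\xi(a)|\,da\le Ce^{-dA/2}
\end{equation}
as long as $|\chi|\le r$ on $[A,\infty)$. We enlarge $A_2$ until the right side is smaller than $r$ for $A\ge A_2$. By continuity (\ref{chi}) then holds for all $A\ge A_2$.

Now take a minimizing sequence $(A_{h,i},\phi_i)$. By (\ref{chi}) and $|v_i|\le\Lambda$, there is a subsequence along which $A_{h,i}$ converges, $\phi_i$ converges uniformly on compact intervals, and $v_i$ converges weakly in $L^2$ on compact intervals. The bounds (\ref{tail}) and (\ref{chi}) pass to the limit $(A_h,\phi)$, which is therefore a configuration.

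The integral of $|v|^2$ is weakly lower semicontinuous and $U>0$. Fatou's lemma applied to (\ref{u}) thus gives $\limsup u_i(A)\le u(A)$. From ${\cal E}_i\ge Y_i(A)>0$, (\ref{P2}) and (\ref{tail}) we obtain, for each $A\ge A_2$,
\begin{equation}
\liminf_i{\cal E}_i\ge\frac{e^{dA}(W^2-u)}{RW}\,
\exp\big(-Ce^{-dA/2}\big)\,.
\end{equation}
When $A\to\infty$ the right side tends to the ${\cal E}$ of the limit configuration. So this configuration minimizes $F$.

It remains to see that it solves the field equations in spite of the restriction $|v|\le\Lambda$. For $A>A_h$ define
\begin{equation}
\label{vbar}
\bar v(A)=-\,\frac{\int_{A_h}^AP\,\nabla U}{2\int_{A_h}^APU}\,.
\end{equation}
Assumption (a) implies $|\bar v|\le\Lambda$. Choose any $A_c>A_h$ and vary $v$ on $[A_h,A_c]$, keeping $\phi$ fixed for $A\ge A_c$. Up to terms that are not varied, ${\cal E}$ equals $-\int_{A_h}^{A_c}PU$. We have
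\begin{equation}
\delta\phi=-\int_A^{A_c}\delta v\,,\qquad
\delta P=-2P\int_A^{A_c}v\cdot\delta v\,,
\end{equation}
and an exchange of the order of integration gives
\begin{equation}
\delta{\cal E}=2\int_{A_h}^{A_c}Pu\,(v-\bar v)\cdot\delta v\;dA\,.
\end{equation}
The variation $\delta v=\tau(\bar v-v)$ with $0\le\tau\le1$ respects $|v|\le\Lambda$. For small $\tau$ it lowers $F$ unless $v=\bar v$ almost everywhere. Hence $v=\bar v$, which is the integrated form of (\ref{E3}).

Each integral in (\ref{vbar}) is $A-A_h$ times an average over $[A_h,A]$. So $\bar v$ has as many continuous derivatives as $P$ and $\phi$, including at $A_h$, and by iteration the solution is smooth. The horizon is nondegenerate, since $u'(A_h)=U>0$.

Finally we vary $A_h$ with the curve $\phi$ fixed. Then $\partial{\cal E}/\partial A_h=PU|_{A_h}$, and $\partial F/\partial A_h=0$ reads
\begin{equation}
2\pi T=\tfrac12RPUe^{-nA}\big|_{A_h}=\lim_{A\to A_h}\sqrt u\,N'\,.
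\end{equation}
The last expression is the surface gravity, so the Hawking temperature is $T$.

We have proved that {\it at every $T>T_*$ there is a regular black brane with the sources of the vacuum whose pressure satisfies}
\begin{equation}
\label{pressure}
-F\,\ge\,\sup_A\frac{e^{nA}\,[\,4\pi T-np(A)\,]}{16\pi G}\,>\,0\,.
\end{equation}
In particular
\begin{equation}
\label{TcTstar}
T_c\le T_*\,.
\end{equation}

\section{Tensor glueball masses}

The coefficient in the wave equation (\ref{modes}) satisfies $\inf D=2\pi T_*$. We put $b=2\pi T_*$ and ask what $D\ge b$ implies for the spectrum.

The first consequence is a one dimensional case of Cheeger's inequality \cite{Cheeger}. Since $(e^{nA})_z=-2De^{nA}$, an integration by parts gives, for $\psi$ of compact support,
\begin{equation}
\label{Hardy}
b\|\psi\|^2\le\int De^{nA}\psi^2dz=\int e^{nA}\psi\,\psi_z\,dz\le\|\psi\|\,\|\psi_z\|.
\end{equation}
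Thus $b\le m_1$. Together with (\ref{TcTstar}) this proves (\ref{main1}). A theory without a tensor gap has black branes of negative free energy at all temperatures.

The excited states give more. That higher eigenvalues improve Cheeger's inequality is known for graphs \cite{Kwok}. Here we use a Pr\"ufer angle, which Ashbaugh and Benguria applied to eigenvalue ratios of Schr\"odinger operators \cite{AB}. For $\mu>b$ define
\begin{equation}
L_j(\mu,b)=\frac{j\pi-\alpha}{\omega}\,,
\end{equation}
where $\omega=\sqrt{\mu^2-b^2}$ and $\alpha=\arccos(b/\mu)$. As a function of $\mu$, $L_j$ decreases from infinity to zero. We will show that
\begin{equation}
\label{Lineq}
L_j(m_j,b)\,\ge\,L_1(m_1,b)
\end{equation}
whenever $m_j>m_1$.

Consider (\ref{modes}) on a compact interval $[z_0,z_1]$ with Dirichlet conditions, and call its masses $k_1<k_2<\dots$. Here $k_1>b$, since equality in (\ref{Hardy}) would require $\psi_z$ to be proportional to $\psi$. Fix $j\ge2$, put $L=L_1(k_1,b)$, and define $k>k_1$ by $L_j(k,b)=L$. We claim that $k_j\le k$.

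For $\mu=k_1$ or $k$, take the solution of (\ref{modes}) with mass $\mu$ that vanishes at $z_0$, and set $\tan\theta_\mu=\mu\psi/\psi_z$. Then
\begin{equation}
\label{prufer}
\frac{d\theta_\mu}{dz}=\mu-D\sin2\theta_\mu\,,\qquad\theta_\mu(z_0)=0\,.
\end{equation}
Let $\Theta_\mu(x)$ solve the same equation with $D$ replaced by $b$ and $\Theta_\mu(0)=0$. It is an increasing diffeomorphism of the real line. It is the angle of the function $e^{bx}\sin\omega x$, whose derivative is $\mu e^{bx}\sin(\omega x+\alpha)$. Our choice of $L$ and $k$ therefore means that
\begin{equation}
\label{ends}
\Theta_{k_1}(L)=\frac\pi2\,,\qquad\Theta_k(L)=\Big(j-\frac12\Big)\pi\,.
\end{equation}

The functions $s_\mu(x)=\mu^{-1}\sin2\Theta_\mu(x)$ vanish at $0$ and at $L$, and they obey
\begin{equation}
\label{seq}
\Big|\frac{ds_\mu}{dx}\Big|=2\sqrt{1-\mu^2s_\mu^2}\;(1-bs_\mu)\,.
\end{equation}
To compare them we introduce, for $|s|\le1/k_1$, the increasing function
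\begin{equation}
\Gamma(s)=\int_0^s\frac{dy}{2\sqrt{1-k_1^2y^2}\;(1-by)}\,.
\end{equation}
On $[0,L]$ the function $s_{k_1}$ rises once from $0$ to $1/k_1$ and returns to $0$. So (\ref{seq}) gives $\Gamma(s_{k_1})=\min(x,L-x)$. Since $k>k_1$, the derivative of $\Gamma(s_k)$ is at most one in absolute value, and so $\Gamma(s_k)\le\min(x,L-x)$. We conclude that
\begin{equation}
\label{scomp}
s_k(x)\le s_{k_1}(x)\qquad{\rm for}\quad0\le x\le L\,.
\end{equation}

Now write $\theta_\mu(z)=\Theta_\mu(x_\mu(z))$. Eq.~(\ref{prufer}) becomes
\begin{equation}
\label{xeq}
\frac{dx_\mu}{dz}=1-(D-b)\,\frac{s_\mu(x_\mu)}{1-b\,s_\mu(x_\mu)}\,,
\end{equation}
with $x_\mu(z_0)=0$. The angle $\theta_{k_1}$ is nonnegative and equals $\pi$ at $z_1$. Let $\bar z$ be the first point where it equals $\pi/2$. On $[z_0,\bar z]$ we have $0\le x_{k_1}\le L$.

The fraction $s/(1-bs)$ increases with $s$, and $D\ge b$. By (\ref{scomp}), $x_{k_1}$ is then a subsolution on $[z_0,\bar z]$ of the equation obeyed by $x_k$. The comparison theorem for first order equations gives $x_k(\bar z)\ge L$. In view of (\ref{ends}) this says that
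\begin{equation}
\theta_k\ge\theta_{k_1}+(j-1)\pi
\end{equation}
at $\bar z$. The inequality persists for $z>\bar z$, because the right side of (\ref{prufer}) has period $\pi$ in the angle and increases with $\mu$. So $\theta_k(z_1)\ge j\pi$. The solution of mass $k$ thus has at least $j$ zeros in $(z_0,z_1]$, and Sturm's theorem gives $k_j\le k$, as claimed.

Equivalently, $L_j(k_j,b)\ge L_1(k_1,b)$. When the interval grows to fill the whole range of $z$, each $k_j$ decreases to $m_j$. If $m_j>m_1$ the left side stays finite. It follows that $b<m_1$ and that (\ref{Lineq}) holds.

To solve (\ref{Lineq}) for $b$, we regard $b$ as a variable and compute
\begin{equation}
\frac{\partial\ln L_j}{\partial b}=\frac{1}{\omega\,(j\pi-\alpha)}+\frac{b}{\omega^2}\,.
\end{equation}
Both $\omega$ and $j\pi-\alpha$ are larger for the excited state than for the ground state. Hence $L_j(m_j,b)/L_1(m_1,b)$ is strictly decreasing on $0\le b<m_1$. It is at least one at $b=2\pi T_*$ and tends to zero as $b\to m_1$. It therefore equals one at a single point $b_j$, and {\it for every $j$ with $m_j>m_1$}
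\begin{equation}
\label{chain}
T_c\,\le\,T_*\,\le\,\frac{b_j}{2\pi}\,<\,\frac{m_1}{2\pi}\,.
\end{equation}
The case $j=2$ is (\ref{main2}).

\section{Slowly varying potentials}

Gubser and Nellore approximated black branes by treating the potential as locally exponential \cite{GN}. We now show, with explicit error bounds, that (\ref{main1}) is almost an equality in this regime. Suppose that everywhere in field space
\begin{equation}
\|H\|\le\kappa\,,\qquad|X|^2\le\gamma<d\,,
\end{equation}
where $\|H\|$ is the operator norm. With $\beta=d-\gamma$, suppose also that
\begin{equation}
\label{small}
0<4\kappa<\beta\,,\qquad32\gamma\kappa^2<\beta^3\,,
\end{equation}
and that $p$ attains its infimum at some point $A_m$.

Take any regular black brane that satisfies (\ref{bc}). Define $q=1-u/W^2=Y/PW^2$, which lies in $(0,1]$, and $c=d-|X|^2\ge\beta$. Using $\nabla U=2UX-2W^2HX$, eqs.~(\ref{E1})--(\ref{E3}) and (\ref{Y}) become
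\begin{align}
q'&=(1-q)|\xi|^2-cq\,,\label{qeq}\\
\xi'&=H\xi+\frac{qHX-c\,\xi}{1-q}\,.\label{xieq}
\end{align}
At the horizon $q=1$, and regularity requires $\xi=HX/c$. So $|\xi(A_h)|\le\eta$, where $\eta=\kappa\sqrt\gamma/\beta$.

Let $\rho=e^{-\beta(A-A_h)/2}$. We claim that
\begin{equation}
\label{barrier}
q<\rho\,,\qquad|\xi|<4\eta\rho
\end{equation}
for all $A>A_h$. This is true close to the horizon, since $q'(A_h)\le-\beta$. Consider the first point at which it fails. If $q=\rho$ there, (\ref{qeq}) and (\ref{small}) give
\begin{equation}
q'\le(16\eta^2-\beta)\rho<\rho'\,.
\end{equation}
If $|\xi|=4\eta\rho$ there, (\ref{xieq}) and (\ref{small}) give
\begin{equation}
|\xi|'\le4\kappa\eta\rho-\frac{3\beta\eta\rho}{1-q}<-2\beta\eta\rho=4\eta\rho'\,.
\end{equation}
In neither case can the bound be reached from below, which proves (\ref{barrier}).

It follows that $B(A_h)\le8\eta/\beta$ and $|v|\le\sqrt\gamma+4\eta\le2\sqrt\gamma$. The first inequality in (\ref{chi}) now holds down to the horizon and gives $|\chi(A_h)|\le16\eta/\beta$. So at the horizon the exponent in (\ref{P2}) and the difference $\ln W(\phi)-\ln W(\phi_0)$ are each at most $16\eta\sqrt\gamma/\beta$ in absolute value. The first term of (\ref{E}) then yields
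\begin{equation}
R\,{\cal E}\,\ge\,e^{nA_h}\,p(A_h)\,e^{-32\gamma\kappa/\beta^2}\,.
\end{equation}
Inserting this in (\ref{F}) we find
\begin{equation}
\label{lower}
T_c\,\ge\,T_*\,e^{-32\gamma\kappa/\beta^2}\,.
\end{equation}

We also need an upper bound on $m_1$. Along the vacuum $(\ln p)''=2X\cdot HX\le2\gamma\kappa$. So $p\le p(A_m)\,e^{\gamma\kappa\ell^2}$ on the interval $|A-A_m|\le\ell$. Take $\psi=e^{-nA/2}\cos[\pi(A-A_m)/2\ell]$ on this interval and zero outside. The quotient (\ref{Ray}) gives
\begin{equation}
m_1^2\le p(A_m)^2\,e^{2\gamma\kappa\ell^2}\Big(\frac{n^2}{4}+\frac{\pi^2}{4\ell^2}\Big)\,,
\end{equation}
and hence $m_1\le2\pi T_*\exp(\gamma\kappa\ell^2+\pi^2/2n^2\ell^2)$. We minimize over $\ell$ and use (\ref{lower}) to obtain
\begin{equation}
\label{twosided}
\exp\Big(-\frac{\pi\sqrt{2\gamma\kappa}}{n}-\frac{32\gamma\kappa}{\beta^2}\Big)
\le\frac{2\pi T_c}{m_1}\le1\,.
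\end{equation}

An example with one scalar is
\begin{equation}
W=\frac1R\Big[\cosh\frac{\kappa\phi}{\sqrt2}\Big]^{2/\kappa}\,.
\end{equation}
Here $X=\sqrt2\tanh(\kappa\phi/\sqrt2)$, so that $\gamma=2$ and $0<H\le\kappa$. The ratio $\nabla U/U=2X-2HX/(d-X^2)$ is bounded. The vacuum is
\begin{equation}
\sinh\frac{\kappa\phi_0}{\sqrt2}=e^{-\kappa A}\,,\qquad
p=\frac{(2\cosh\kappa A)^{1/\kappa}}{R}\,.
\end{equation}
For small $\kappa$ all our assumptions hold, and the model describes a deformation by an operator of dimension $d-\kappa$. Its tensor spectrum is discrete. Indeed $D\to\infty$ at both ends, so by (\ref{Hardy}) functions with bounded $\|\psi\|$ and $\|\psi_z\|$ have uniformly small tails.

By (\ref{twosided}), $2\pi T_c/m_1\to1$ as $\kappa\to0$. So {\it the constant in (\ref{main1}) is optimal for every $d\ge3$}, even among models with one scalar and a discrete spectrum.

\section{AdS slice and lattice results}

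Let us set $d=4$ and return to the AdS slice. Along the vacuum $W\ge1/R$, so $z\le Re^{-A}$ and $p\le RW/z$. Suppose the vacuum stays close to AdS up to $z_{max}$, in the sense that $RW\le1+\epsilon$ there. Then (\ref{TcTstar}) gives
\begin{equation}
T_c\,\le\,\frac{3\,(1+\epsilon)}{4\pi z_{max}}\,,
\end{equation}
whatever the geometry beyond $z_{max}$. For $z_{max}=1.4\ {\rm GeV}^{-1}$ and small $\epsilon$ this is about $170$ MeV, to be compared with the estimate of $230$ MeV in \cite{BBF,Review}. In a dynamical model the value $1/\pi z_{max}$ requires $\epsilon\ge1/3$, and the value $2^{1/4}/\pi z_{max}$ requires $\epsilon>0.58$.

For the soft wall with weight $e^{-M^2z^2}$, the comparison of actions gives $T_c\approx0.49M$ \cite{Herzog}. The lightest mode of a massless field with this weight has $m_1^2=8M^2$ \cite{Colangelo}, so that $m_1/2\pi\approx0.45M$. No theory of Section II has this temperature together with this tensor mass.

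In Table I we evaluate the bounds with the $2^{++}$ and $2^{++*}$ masses of Athenodorou and Teper \cite{AT3,ATN}, and compare them with the lattice critical temperatures of \cite{LRR}. The roots of (\ref{root}) are $b_2\approx0.849\,m_1$ for $SU(3)$ and $b_2\approx0.830\,m_1$ for $SU(\infty)$, as can be checked by substitution.

\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Group & $m_1$ & $m_2$ & $m_1/2\pi$ & $b_2/2\pi$ & lattice $T_c$\\
\hline
$SU(3)$ & 4.89 & 6.79 & 0.78 & 0.66 & 0.646(3)\\
$SU(\infty)$ & 4.60 & 6.58 & 0.73 & 0.61 & 0.595(2)\\
\hline
\end{tabular}
\caption{Upper bounds on $T_c$ in units of $\sqrt\sigma$, where $\sigma$ is the string tension. The two masses are rounded lattice values and are the only input.}
\end{table}

In both cases the lattice temperature lies about two percent below the bound (\ref{main2}). By (\ref{chain}), this leaves very little room for $T_*$. For the central values in the table, any model of Section II that reproduces $m_1$, $m_2$ and $T_c$ of the $SU(\infty)$ theory must have
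\begin{equation}
2.49\,\sqrt\sigma\,\lesssim\,\inf\Big|\frac{dA}{dz}\Big|\,\lesssim\,2.55\,\sqrt\sigma\,,
\end{equation}
whatever its potential and number of fields.

Our proofs concern classical gravity with two derivatives. They do not establish the bounds for Yang-Mills theory itself, for which Table I is only a comparison. We have also not shown that (\ref{main2}) is optimal at each fixed value of $m_2/m_1$. Since both bounds involve only observables of the gauge theory, a natural question is whether they can be derived without a gravitational dual.

\end{document}
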